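# The cohomology of Hacking's moduli space of plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge4$ be prime to $3$. We give a closed formula for the Betti numbers of Hacking's compactification of the moduli stack of plane curves of degree $d$. It is a finite sum of lattice point counts, indexed by Markov triples. We prove that the Chow ring is tautological and maps isomorphically to cohomology. We also construct the resolution of the wall crossing to K-moduli predicted by Ascher and Lee. These results were previously known only for $d=4$.

## 1. Introduction

We work over $\mathbb C$, with rational coefficients. Throughout, $d\ge4$ and $3\nmid d$.

Hacking's stack $\mathcal P^H$ parametrizes the $\mathbb Q$-Gorenstein degenerations $(X,D)$ of a plane with a curve of degree $d$ for which $(X,(\frac3d+\epsilon)D)$ is KSBA stable. It is a smooth proper Deligne–Mumford stack of dimension $\frac{d(d+3)}2-8$ [Ha2]. Let $\mathcal P^K$ be the K-moduli stack with coefficient $\frac3d-\epsilon$ [ADL]. Both are open in the stack $\mathcal P$ of Calabi–Yau pairs $(X,\frac3dD)$ of [ABB+]. We write $P^H,P^K,P$ for the moduli spaces.

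**Previous results.** Kirwan's method [Ki] computes the cohomology of the GIT stack of plane curves in every degree. Kirwan–Lee [KL] and Canning–Oprea–Pandharipande [COP] treated birational models for sextics. For $\mathcal P^H$, the best result is due to Ascher and Lee [AL]. For $d=4$ they computed the Betti numbers and the Chow ring, proved that the cycle class map is an isomorphism, and resolved $\mathcal P^H\dashrightarrow\mathcal P^K$. They predicted such a resolution in every degree. Their method follows the wall crossings one at a time, and these are explicitly known only in low degree. To my knowledge, the cohomology of $\mathcal P^H$ was not known for any $d\ge5$.

### Tautological classes

Let $\pi$ be the universal surface and $K$ its relative canonical class. Put $\kappa_j=\pi_*K^{j+2}$ (compare [Al]), and define the Hodge class $\eta$ by $\pi^*\eta=K+\frac3dD$.

A *Markov triple* is a solution $\tau=(a_1\le a_2\le a_3)$ of $a_1^2+a_2^2+a_3^2=3a_1a_2a_3$ in positive integers. Put $X_\tau=\mathbb P(a_1^2,a_2^2,a_3^2)$. For $\tau\ne(1,1,1)$, let $\delta_\tau$ be the class of the possibly empty boundary divisor whose general surface is the partial smoothing of $X_\tau$ keeping only the point of index $a_3$.

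Let $\mathcal N\subset\mathcal P^H$ be the locus where $X=X_+\cup_CX_-$ is reducible. We will see that it is smooth. Let $\widetilde{\mathcal N}$ be the finite étale cover that labels the two components and the non-Gorenstein points $x\in C$. It carries the divisor classes $\kappa^\pm=\pi_*(K^3|_{X_\pm})$ and $\psi_x=K|_x$.

**Theorem A.** *The Chow ring $CH^*(\mathcal P^H)$ is spanned by*

- *polynomials in $\eta,\kappa_2,\kappa_3$ and the $\delta_\tau$ with $a_3\le d$, and*
- *pushforwards, from components of $\widetilde{\mathcal N}$, of polynomials in $\eta,\kappa^\pm,\psi_x$.*

*The cycle class map $CH^*(\mathcal P^H)\to H^*(\mathcal P^H)$ is an isomorphism.*

### The Betti numbers

Write $[n]=(q^n-1)/(q-1)$. To a Markov triple $\tau$ attach the following data.

- The lattice $M=\{m\in\mathbb Z^3:\sum a_i^2m_i=0\}$ and its dual $N$.
- The group $W\subset S_3$ of permutations fixing $\tau$.
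- The triangle $\Delta=\{m\in M_{\mathbb R}:m_1,m_2,m_3\ge-1\}$, and the set $R$ of lattice points interior to its edges.
- The vectors $w_i\in M$ with $i$-th coordinate $a_i'=3a_ja_k-a_i$ and other coordinates $-a_i$. The vertices of $\Delta$ are $w_i/a_i$.
- The set of monomials
$$\Pi=\{k-\tfrac d3(1,1,1):\ k\in\mathbb Z_{\ge0}^3,\ \textstyle\sum a_i^2k_i=da_1a_2a_3\}\subset M_{\mathbb R}\setminus\{0\}.$$

For $\lambda\in N_{\mathbb R}$, let $h(\lambda)$ and $\rho(\lambda)$ count the points of $\Pi$ and of $R$ at which $\lambda\ge0$. Call $i$ *active* if $a_i>1$ and $\lambda(w_i)\ge0$, with strict inequality required when $i=3$. Let $\nu(\lambda)$ be the number of active indices. Let $\omega(\lambda)$ be $1$, $q^{-1}[2]$ or $q^{-3}[2][3]$, according as the stabilizer of $\lambda$ in $W$ has order $1$, $2$ or $6$.

Let $\Sigma$ be the fan cut out by the lines $m^\perp$ for $m\in\Pi\cup R\cup\{w_1,w_2,w_3\}$. The four functions are constant on the relative interior of each cone. Put
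$$I_\tau=\frac1{(q-1)^2}\sum_{\sigma\in\Sigma/W}(-1)^{\dim\sigma}\,\frac{q^{\nu(\sigma)-\rho(\sigma)}\,[h(\sigma)]}{\omega(\sigma)},$$
where the sum includes $\sigma=0$.

Let $\Lambda_\tau$ be the set of $W$-orbits of lines $0\in\ell\subset M_{\mathbb R}$ that meet $\Pi$ on both sides of $0$, omitting the orbits of $\mathbb Rw_1$ and $\mathbb Rw_2$. For such a line, define two pairs of integers:

- $z_\pm=\#\Pi-\#R$, counted on each of the two halves of $\ell$;
- $n_\pm=\#\Pi-\#R+\#\{w_i:a_i>1\}$, counted in each open half-plane bounded by $\ell$.

Put
$$J_\ell=[z_+][z_-]\cdot\begin{cases}[n_+][n_-]+\frac1{q-1}&\ell\ne\mathbb Rw_3,\\[2pt] [n_+][n_-]+\frac{q+1}{q-1}&\ell=\mathbb Rw_3,\ \tau\ne(1,1,2),\\[2pt] \frac{[n_+][n_++1]}{[2]}+\frac1{q-1}&\ell=\mathbb Rw_3,\ \tau=(1,1,2).\end{cases}$$

**Theorem B.**
$$\sum_i b_{2i}(\mathcal P^H)\,q^i=\sum_{\tau:\ a_3\le d}\Big(I_\tau+\sum_{\ell\in\Lambda_\tau}J_\ell\Big).$$

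Here are the first values, up to the middle degree.

| $d$ | $\dim$ | $b_0,b_2,b_4,\dots$ |
|---|---|---|
| 4 | 6 | 1, 2, 4, 5 |
| 5 | 12 | 1, 3, 8, 12, 15, 17, 18 |
| 7 | 27 | 1, 3, 7, 12, 16, 21, 26, 31, 36, 42, 47, 52, 56, 57 |
| 8 | 36 | 1, 5, 12, 22, 32, 42, 52, 60, 68, 75, 81, 87, 94, 100, 107, 114, 120, 123, 125 |

### The wall crossing

**Theorem C.** *Blow up $\mathcal N\subset\mathcal P^H$ and take the square root stack of the exceptional divisor. The result $\widehat{\mathcal P}$ is a smooth proper Deligne–Mumford stack, and its birational map to $\mathcal P^K$ extends to a morphism. Its coarse space is the normalization of the main component of $P^H\times_PP^K$.*

This proves the prediction of [AL, §1] for all $d$ prime to $3$. We do not treat $3\mid d$, where $\mathcal P$ is not of finite type. We also do not determine the relations among the classes of Theorem A.

**Method.** We never locate a K-moduli wall. We stratify the non-lc pairs by a canonical divisor computing the log canonical threshold, in analogy with the Kempf–Kirwan stratification and its extension to stacks in [HL]. The contributions of the strata telescope along the Markov tree (§§3–5). We then show that $\mathcal P$ has a uniform local model at its non-klt points (§6), extending the model found in [AL] for quartics.

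## 2. Results used

**Moduli.** By [Ha2, §§7–9], every surface in $\mathcal P^H$ is of one of two kinds.

- A *Manetti surface*: a klt del Pezzo surface with a $\mathbb Q$-Gorenstein smoothing to $\mathbb P^2$.
- A *type B* surface: two normal surfaces $X_\pm$ glued along $C\cong\mathbb P^1$, locally of the form $(xy=0)\subset\frac1r(1,-1,a)$ along $C$.

In type B, the sheaf $\mathcal T^1$ of first order $\mathbb Q$-Gorenstein deformations is, near $C$, a line bundle on $C$ of degree $(C^2)_{X_+}+(C^2)_{X_-}$ [Ha1, Lemma 12.3].

By [ABB+], $\mathcal P$ is a smooth quotient stack of finite type with affine diagonal, and $\phi:\mathcal P\to P$ is a good moduli space. The maps $P^H\to P$ and $P^K\to P$ are projective and birational. For a normal pair in $\mathcal P$, every nontrivial test configuration gives an lc place. Conversely, every lc place gives a nontrivial test configuration with integral central fibre [ABB+, Theorem 4.8].

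At a closed point of $\mathcal P$, with reductive stabilizer $G$ and tangent space $V$, the map $\phi$ is étale locally on the base isomorphic to $[V/G]\to V/\!\!/G$ [AHR]. We call this a *Luna chart*.

**Lemma 2.1.** *Every surface in $\mathcal P$ is Manetti or of type B.*

*Proof.* Let $(X,D)\in\mathcal P$, and take a general $B\in|-mK_X|$ with $m$ large and divisible. It lifts to a smoothing of $(X,D)$. Then $(X,D+B)$ is a Hacking stable pair of degree $d+3m$, which is prime to $3$. ∎

**Manetti surfaces.** Let $\mathcal S$ be their stack. By [HP], each is a partial smoothing of some $X_\tau$. The deformation space of $X_\tau$ is the product of the one-dimensional smoothing spaces of its singular points, whose indices are the $a_i>1$. So $\mathcal S$ is smooth with normal crossing boundary. Let $\mathcal S_{\le n}$ be the open substack where all points have index at most $n$.

A Manetti surface carries the limit $H$ of the class of a line, with $3H\sim-K$. By Kawamata–Viehweg vanishing, the systems $|dH|$ form an étale locally trivial projective bundle $\mathcal L\to\mathcal S$. The locus where $(X,\frac3dD)$ is lc is the open substack $\mathcal P^M\subset\mathcal P$ of pairs with $X$ Manetti. It contains $\mathcal P^K$.

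The group $\operatorname{Aut}X_\tau$ is connected. It has maximal torus $T$ with character lattice $M$, Demazure roots $R$, and Weyl group $W$. The weights of $H^0(X_\tau,dH)$ are $\Pi$, for the canonical linearization of $-\frac d3K$.

Let $(a,b)$ be an ordered pair of entries of a Markov triple, and let $c>c'$ be the two numbers completing it to a triple. They are coprime, with $cc'=a^2+b^2$ and $c+c'=3ab$. The *pencil* of $(a,b)$ is
$$X_{s,t}=\{xy=s\zeta^{c'}+t\zeta'^{\,c}\}\subset\mathbb P(a^2,b^2,c,c'),\qquad (s,t)\ne0,$$
with $\mathbb G_m$ acting on $(x,y,\zeta,\zeta')$ with weights $(1,-1,0,0)$. We have $X_{0,1}=\mathbb P(a^2,b^2,c^2)$ and $X_{1,0}=\mathbb P(a^2,b^2,c'^2)$. The other members are isomorphic to $X_{1,1}$, which smooths the third point of either. If $c'=1$, then $X_{1,1}\cong X_{1,0}$. The equation shows that the smoothing direction of the $i$-th point of $X_\tau$ has weight $w_i$.

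By [HKW], the Manetti surfaces with a nontrivial $\mathbb G_m$-action are exactly the $X_\tau$ and the $X_{1,1}$. The latter are non-toric when $c'>1$.

**Birational geometry.** We use inversion of adjunction, and the Kollár–Shokurov theorem that the non-klt locus of $(X,B)$ is connected when $-K_X-B$ is ample.

A divisor $E$ over $X$ is *special* if it induces a test configuration with klt Fano central fibre. By Zhuang's criterion [Xu, Theorem 4.12], this holds if $E$ is the only lc place of an lc pair $(X,B)$ with $B\sim_{\mathbb Q}-tK_X$ and $t<1$.

The lc threshold of an ideal cosupported at a point of a klt pair is computed by a Kollár component, meaning the exceptional divisor of a plt blow-up. Kollár components pull back to Kollár components under quasi-étale covers [LX, §2]. Over a smooth surface point they are weighted blow-ups [Pr, Chapter 6].

**Counting.** Write $|\mathcal Y|$ for the virtual Poincaré function of a finite type stack with affine stabilizers, normalized by $|\mathbb A^1|=q$ [Ek]. We call it the *count*. It is additive, and unchanged by morphisms that are equivalences on $\mathbb C$-points. It is multiplicative for projective bundles, and $|[Y/G]|=|Y|/|G|$ for connected $G$. For a smooth proper Deligne–Mumford quotient stack without odd cohomology, it equals $\sum b_{2i}q^i$.

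Following [HL], a *graded point* of $\mathcal Y$ is a map $B\mathbb G_m\to\mathcal Y$, and a *filtration* is a map $[\mathbb A^1/\mathbb G_m]\to\mathcal Y$. A filtration has an associated graded point. At a graded point, let $n$ be the dimension of the positive weight part of the tangent space, minus that of the Lie algebra of the stabilizer.

**Lemma 2.2.** *Let $\mathcal Y=[Y/GL_r]$ with $Y$ a smooth variety. Then $n$ is locally constant. If $\mathcal Z$ is a finite type, locally closed substack of graded points with constant $n$, the filtrations over $\mathcal Z$ have count $q^n|\mathcal Z|$. If $\mathcal Z$ is open, restriction identifies their Chow ring with $CH^*(\mathcal Z)$.*

*Proof.* The two stacks are disjoint unions of $[Y^\lambda/L_\lambda]$ and $[Y^{\lambda,+}/P_\lambda]$, where $Y^\lambda$ and $Y^{\lambda,+}$ are the fixed and attracting loci [HL, §1.4]. By Białynicki-Birula's theorem, $Y^{\lambda,+}\to Y^\lambda$ is an affine space bundle. The kernel of $P_\lambda\to L_\lambda$ is unipotent. The rank of the bundle minus the dimension of this kernel is $n$. ∎

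## 3. Degenerations of Manetti surfaces

A *graded surface* is a Manetti surface $X_0$ with a faithful $\mathbb G_m$-action $\lambda$. By §2, graded surfaces fall into *types* of two kinds.

- A *rigid type* is a single $(X_\tau,\lambda)$, with $\lambda\in N$ primitive, taken modulo $W$, and all $\lambda(w_i)\ne0$.
- A *pencil type* consists of the members of one pencil.

Inverting the action sends a type $\xi$ to a type $-\xi$. We have $\xi=-\xi$ only for the pencil of $(1,1)$.

The centralizer of $\lambda$ in $\operatorname{Aut}X_\tau$ is generated by $T$ and the roots in $\lambda^\perp$. For $X_{1,1}$ with $c'>1$, the centralizer is $\mathbb G_m$. Indeed, it preserves each of the curves $\zeta=0$, $\zeta'=0$ and $x=0$, so it acts trivially on invariant rational functions. An element therefore multiplies weight $k$ functions by $\varphi^k$, for some invariant function $\varphi$. It preserves the finite-dimensional weight spaces of sections, so $\varphi$ is constant.

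Taking the lowest weight defines a valuation on $X_0$. Let $A(\lambda)$ be its log discrepancy, and let $U\subset X_0$ be the open Białynicki-Birula cell of its centre. An *orbit* will mean a one-dimensional orbit in $U$. Orbits are parametrized by $\mathbb P^1$.

On $X_\tau$, let $x_i$ be the homogeneous coordinates and let $u_i\in N$ be the function $m\mapsto m_i$. Then $A$ is linear on each cone $\langle u_i,u_j\rangle$, and $A(u_i)=1$.

A filtration of $X\in\mathcal S$ with faithful grading is the same as a special divisor $E$ over $X$. In that case $A_X(E)=A(\lambda)$ and $U=\operatorname{Spec}\operatorname{gr}_E\mathcal O_X$.

**Lemma 3.1.** *Let $E$ be special, and let $x$ be a point of its centre, with formal neighbourhood $\mathbb A^2/\mu_r$. Up to scaling, $\operatorname{ord}_E$ is monomial in suitable eigencoordinates $y_1,y_2$, with weights $0\le\alpha\le\beta$. The initial forms of $y_1,y_2$ give the corresponding chart of $U$.*

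*Proof.* If the centre is $x$, then $U$ is a klt cone over $E$, so $E$ is a Kollár component. On the cover it is a weighted blow-up, and we lift eigenvectors generating the graded ring. If the centre is a curve, then $X_0$ is toric and is plt along its fixed curve. So $(X,E)$ is plt, and the preimage of $E$ is a smooth curve $y_2=0$. ∎

Call an orbit *distinguished* if it is $\{y_1=0\}$ in such a chart with $\alpha<\beta$. If the centre is a point, at most one orbit is distinguished. If it is a curve, all are.

We need two arithmetic facts. Let $\{i,j,l\}=\{1,2,3\}$, and let $k$ be the exponent vector of a point of $\Pi$. The $a_i$ are pairwise coprime and $a_i^2+a_j^2=a_la_l'$. Hence
$$k_i\equiv k_j\pmod{a_l},\tag{3.1}$$
and the same holds for elements of $M$. If $k_i=k_j$, the degree equation becomes $a_l'(3k_i-d)=a_l(d-3k_l)$. Therefore
$$3k_i-d=ra_l,\qquad d-3k_l=ra_l'\qquad\text{for an integer }r\ne0.\tag{3.2}$$

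For $\tau\ne(1,1,1)$, let $\lambda_\tau$ be the primitive vector on the ray through $u_1+u_2$.

**Lemma 3.2.** *The function $\lambda_\tau$ is positive on $w_1,w_2$, negative on $w_3$, and nonnegative on $R$. If $a_3>d$, it is positive on $R\cup\Pi$.*

*Proof.* For $i=1,2$ we have $(u_1+u_2)(w_i)=a_i'-a_i>0$, while $(u_1+u_2)(w_3)=-2a_3$. A root with $m_1=m_2$ has $m_1>0$. Any other root has $m_1+m_2\ge a_3-2$ by (3.1).

Now let $a_3>d$. A monomial with $k_1\ne k_2$ has $k_1+k_2\ge a_3>\frac{2d}3$. If $k_1=k_2$, then $r>0$ in (3.2), so $k_1>\frac d3$. ∎

Let $\mathcal S_\tau$ be the stack of filtrations with graded surface $(X_\tau,\lambda_\tau)$, and put $\mathcal S_{(1,1,1)}=BPGL_3$.

**Lemma 3.3.** *The locus $\mathcal S_{\le n}\setminus\mathcal S_{\le n-1}$ is the disjoint union of the $\mathcal S_\tau$ with $a_3=n$. Moreover, $\mathcal P^M$ lies over $\mathcal S_{\le d}$.*

*Proof.* The $w_i$ are pairwise independent. So $T$ is transitive on each boundary stratum of the deformation space of $X_\tau$, and the open stratum parametrizes $\mathbb P^2$. Thus a partial smoothing depends only on which points are smoothed.

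Write $X\ne\mathbb P^2$ as a partial smoothing of $X_\tau$ with $a_3$ minimal. The third point is not smoothed, since otherwise the pencil would give a smaller triple. By Lemma 3.2, $\lambda_\tau$ attracts $X$ to $X_\tau$.

By Lemma 3.1, any such filtration is the ordinary blow-up in the orbifold chart at the unique point of $X$ of largest index. So the filtration is determined by $X$. We obtain an equivalence on points between smooth stacks of the same pure dimension, hence an isomorphism.

If $a_3>d$, Lemma 3.2 shows that this divisor satisfies $\frac3d\operatorname{ord}_ED>A_X(E)$ for every $D\in|dH|$. ∎

## 4. The optimal degeneration

A *graded pair* is a graded surface with an invariant divisor $D_0=\{f_0=0\}\in|dH|$. Let $\theta$ be the weight of $f_0$. If the graded pair comes from $(X,D)$ and a special divisor $E$, then $\operatorname{ord}_ED=\theta+\frac d3A(\lambda)$.

Suppose $\theta\ge0$, and put
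$$\gamma=\frac{A(\lambda)}{\theta+\frac d3A(\lambda)}\le\frac3d .$$
Let $\mu_O$ be the multiplicity of $D_0$ along an orbit $O$. Call $O$ *bad* if $\gamma\mu_O>1$, or if $\gamma\mu_O=1$ and $O$ is distinguished. Call the graded pair *optimal* if no orbit is bad.

**Lemma 4.1.** *At most one orbit is bad. If $\theta=0$, the graded pair is optimal if and only if $(X_0,\frac3dD_0)$ is lc.*

*Proof.* Suppose the centre is a point. In its chart, $\gamma\operatorname{wt}(f_0)=\alpha+\beta$, and the equations of two distinct orbits have total weight at least $\alpha+\beta$. Two bad orbits would both have $\gamma\mu_O=1$. Both would then be distinguished, which is impossible.

Suppose the centre is a curve. Then $\lambda=u_i$ and $f_0=x_i^k\varphi(x_j,x_l)$, with $k=1/\gamma>\frac d3$. So $\deg\varphi<k(a_j^2+a_l^2)$. Two distinct orbits have total degree at least $a_j^2+a_l^2$, so they cannot both be bad.

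If $\theta=0$, then $f_0^{-3}$ is an invariant pluricanonical form. Hence $(X_0,\frac3dD_0)$ is crepant birational to $(\mathbb P^1,0+\infty)\times(\mathbb P^1,B)$. The coefficient of $B$ at $O$ is $1-(1-\frac3d\mu_O)/r_O$, where $r_O$ is the order of the stabilizer. Since $\frac3d\mu_O\ne1$, the last claim follows. ∎

**Proposition 4.2.** *Let $(X,D)\in\mathcal L$. If $(X,\frac3dD)$ is not lc, exactly one special divisor gives an optimal graded pair with $\theta>0$. If it is lc, none does.*

*Proof.* The second statement is clear, since $\theta>0$ means negative log discrepancy. For the first, we begin with two local criteria.

(i) Let $E$ be a special curve on $X$. By Lemma 3.1 and inversion of adjunction, no orbit is bad if and only if $(X,\gamma D)$ is plt near $E$.

(ii) Let $E$ be any Kollár component at a point $x$, with chart $\mathbb A^2/\mu_r$ and weights $0<\alpha\le\beta$. Let $f$ be the equation of $D$ in this chart. Define $\gamma=(\alpha+\beta)/\operatorname{wt}(f)$, and define bad orbits using the initial form of $f$. Put
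$$\mathfrak a_x=(y_1,y_2)^r\cap\mathcal O_X,\qquad B_\epsilon=(\gamma-\epsilon)D+\epsilon'\mathfrak a_x,$$
where $\epsilon'$ is chosen so that $E$ has log discrepancy zero. The coefficient of $O$ in the initial divisor of $B_\epsilon$ is
$$(\gamma-\epsilon)\mu_O+\begin{cases}\epsilon\operatorname{wt}(f)/\alpha&O\text{ distinguished},\\0&\text{otherwise}.\end{cases}$$
By inversion of adjunction, $(X,B_\epsilon)$ is lc at $x$ exactly when all these numbers are at most $1$. It is lc at $x$ with $E$ as its only lc place exactly when all are less than $1$. If $\gamma\mu_O=1$, then $\operatorname{wt}(f)/\alpha>\mu_O$. So for small $\epsilon>0$, both conditions are equivalent to the absence of bad orbits.

In global arguments we replace $\mathfrak a_x$ by a general member of $|-mK_X\otimes\mathfrak a_x|$ for a fixed large divisible $m$. If $\gamma<\frac3d$, then $-K_X-B_\epsilon$ is ample for small $\epsilon$.

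*Existence.* Let $\gamma=\operatorname{lct}(X;D)<\frac3d$. If $(X,\gamma D)$ is plt, connectedness shows that it has a single lc place. This is special by Zhuang's criterion, and optimal by (i).

Otherwise some point $x$ is an lc centre. Let $\epsilon'$ be the lc threshold of $\mathfrak a_x$ with respect to $(X,(\gamma-\epsilon)D)$. A fixed log resolution shows that, for small $\epsilon$, the divisors computing it are independent of $\epsilon$ and are lc places of $(X,\gamma D)$. One of them is a Kollár component $E$. By (ii), it has no bad orbit and is the only lc place of $(X,B_\epsilon)$. So it is special and optimal.

*Uniqueness.* Let $E$ be optimal with $\theta>0$. If $E$ is a curve, (i) and connectedness show that $(X,\gamma D)$ is plt. So $\gamma=\operatorname{lct}(X;D)$, and $E$ is the only lc place.

If $E$ has centre $x$, then (ii) and connectedness show that $(X,B_\epsilon)$ is lc everywhere, with $E$ as its only lc place. Letting $\epsilon\to0$ gives $\gamma=\operatorname{lct}(X;D)$, and $x$ is an lc centre of $(X,\gamma D)$. Thus $E$ is determined by $x$. Finally, two different points cannot both be lc centres: perturbing at both would disconnect the non-klt locus. ∎

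## 5. Counting log canonical pairs

For a type $\xi$, let $\mathcal Z_\xi$ be the stack of graded pairs of type $\xi$ with $(X_0,\frac3dD_0)$ lc. Such pairs have $\theta=0$, as one sees by considering both $\lambda$ and $-\lambda$. Let $n(\xi)$ be the integer of Lemma 2.2 for $\mathcal L$ along $\mathcal Z_\xi$. At a toric member,
$$n(\xi)=\#\{m\in\Pi:\lambda(m)>0\}-\#\{m\in R:\lambda(m)>0\}+\#\{i:a_i>1,\ \lambda(w_i)>0\}.$$

**Proposition 5.1.** $\displaystyle|\mathcal P^M|=\sum_{a_3\le d}I_\tau+\sum_\xi q^{n(\xi)}|\mathcal Z_\xi|.$

*Proof.* We count triples $(X,D,E)$ with $X\in\mathcal S_{\le d}$, with $E$ special, and with optimal graded pair of weight $\theta\ge0$. The graded surface need not lie in $\mathcal S_{\le d}$. We first count all triples with $\theta\ge0$, then subtract those with a bad orbit.

Refine each $\Sigma$ by adding the rays through $u_i$ and $\pm(u_i+u_j)$, and the lines $(m-m')^\perp$ for distinct $m,m'\in\Pi$. This does not change $I_\tau$, because each new ray cancels a new two-dimensional cone. Define
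$$g(\lambda)=\frac{\prod_{i=1}^3\big(q^{\nu_i(\lambda)}-\iota_i\big)}{(q-1)^2q^{\rho(\lambda)}\omega(\lambda)}.$$
Here $\nu_i=1$ if $i$ is active, $\iota_i=1$ if $a_i>d$, and each is $0$ otherwise. The denominator is the count of the subgroup of $\operatorname{Aut}X_\tau$ attracted by $\lambda$.

*Step 1: filtrations of surfaces.* Apply Lemma 2.2 to $\mathcal S_{\le n}$ for large $n$, and to intersections of its boundary divisors. Inclusion–exclusion imposes the condition that all points of index greater than $d$ are smoothed. The filtrations over $(X_\tau,\lambda)$ are then counted by the formula for $g(\lambda)$, with all inequalities in the definition of "active" made strict.

This is $g(\lambda)$ except at the member $X_{1,0}$ of a pencil with $c'>1$. There the point of index $c'$ contributes the factor $1-\iota_i$. We group $X_{1,1}$ with this member. Its centralizer is $\mathbb G_m$ rather than $T$, so it adds $q-1$ to that factor, and the total is again $g(\lambda)$.

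Thus each primitive $\lambda$, modulo $W$, accounts for triples with $\theta\ge0$ of count $g(\lambda)[h(\lambda)]$. Likewise, Lemmas 3.2 and 3.3 give
$$\big|\mathcal L|_{\mathcal S_{\le d}}\big|=\sum_\tau g(0)[h(0)].$$

*Step 2: flags.* A *half-edge* is a pair $(\lambda,\sigma)$, where $\sigma$ is a two-dimensional cone and $\lambda$ generates one of its rays. Say $\sigma\subset\langle u_j,u_l\rangle$, with $\sigma$ on the side of $\lambda$ towards $u_j$. We attach to the half-edge the *flag* $(X_\tau,\lambda,O)$ with $O=\{x_j=0\}$.

If $\lambda(w_i)=0<\sigma(w_i)$ and $a_i>1$, we also attach the smoothing of this flag in the pencil. It is $(X_{1,1},\{\zeta=0\})$ if $X_\tau=X_{0,1}$, and $(X_{1,1},\{\zeta'=0\})$ if $X_\tau=X_{1,0}$. Sections of weight $\theta\ge0$ on a pencil have the form $x^\theta\varphi(\zeta,\zeta')$. So a section has the same multiplicity along the orbit of a flag and of its smoothing.

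The automorphism group of the toric flag is generated by $T$ and the roots with $\lambda(m)=0<\sigma(m)$. That of the smoothed flag is $\mathbb G_m$. As in Step 1, the filtrations equipped with a flag of $(\lambda,\sigma)$ have count $g(\sigma)$. Half-edges that are inequivalent under $W$ have non-isomorphic flags.

We claim that, after inserting the ray of $\lambda$ if necessary, every bad orbit is isomorphic to one of these flags.

In a pencil with $c'>1$, the chart at the centre has coordinates $\zeta,\zeta'$ of weights $c,c'$. Every orbit other than the axes has an equation of weight at least $cc'>c+c'$, so it is not bad. If $c'=1$, every orbit is conjugate to a flag, under $T$ or under $\zeta\mapsto\zeta+s\zeta'^{\,c}$.

For a rigid type, let $O$ be a non-toric bad orbit, and let $m$ generate $\lambda^\perp\cap M$. The Newton segment of $f_0$ lies in $\frac d3\Delta$ at height $\theta$, and has lattice length at least $\mu_O$. Join it to a vertex at height $-\frac d3A(\lambda)$. By convexity, the chord $\Delta\cap\lambda^\perp$ has length at least $\gamma\mu_O$.

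This chord is $[-m/r_-,m/r_+]$ for positive integers $r_\pm$. If $\gamma\mu_O>1$, one of them equals $1$. If $\gamma\mu_O=1$, then $O$ is distinguished, so $\lambda=u_i$ and both $r_\pm$ are squares. Again one equals $1$. So $m$ or $-m$ is a root, and its root group moves $O$ to a toric orbit. This proves the claim.

*Step 3: telescoping.* Order $\Pi$ by the values of a vector interior to $\sigma$. This is the lexicographic order by $(\lambda,u_j)$. For a filtration with a flag, the divisors with lowest monomial $m$ form an affine space of dimension $\#\{m'\in\Pi:m'>m\}$. For these divisors,
$$\theta=\lambda(m),\qquad \gamma\mu_O=\frac{u_j(m)+d/3}{\lambda(m)/A(\lambda)+d/3}.$$
So when $\theta\ge0$, the orbit is bad exactly if $\lambda(m)/A(\lambda)$ increases on moving into $\sigma$, or is constant and $O$ is distinguished.

Since $u_j+u_l$ spans a ray of the fan, exactly one of the two half-edges of $\sigma$ has a distinguished orbit. Hence a monomial with $\sigma(m)>0$ contributes at exactly one end of $\sigma$. A monomial with $\sigma(m)<0$ contributes at neither. Together, the two half-edges count triples with a bad orbit to a total of $g(\sigma)[h(\sigma)]$.

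By Lemma 4.1, no triple has two bad orbits. A primitive $\lambda$ interior to a two-dimensional cone gives no optimal pair, since $f_0$ is then a monomial and is bad in one of the two directions. So the optimal triples have count
$$\sum_\tau\Big(\sum_{\dim\sigma=1}g(\sigma)[h(\sigma)]-\sum_{\dim\sigma=2}g(\sigma)[h(\sigma)]\Big),\tag{5.1}$$
with cones taken modulo $W$, provided only finitely many terms are nonzero.

*Step 4: finiteness.* The three indices cannot all be active, so $g=0$ if $a_1>d$. Suppose $a_1\le d$ and $a_2>3d^2$. If $g(\lambda)\ne0$, then $2$ and $3$ are active. So $\lambda$ is a nonzero nonnegative combination of $u_2-u_1$ and $u_3-u_1$.

The degree equation gives $k_2<a_3$ and $k_3<a_2$ for every monomial. By (3.1), $k_2\le k_1$ and $k_3\le k_1$. By (3.2), equality would force one of $a_2,a_2',a_3,a_3'$ to be at most $d$. But the smallest of these is $a_3'>a_2/(3a_1)>d$. Hence $h(\lambda)=0$. Only finitely many triples remain.

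*Step 5: triples with $a_3>d$ contribute zero.* Here $W$ is trivial, and $g$ is supported on the open half-plane $\lambda(w_3)>0$, which contains $-\lambda_\tau$. Pair each two-dimensional cone in this half-plane with its ray nearer to $-\lambda_\tau$.

By Lemma 3.2, $\lambda_\tau$ is positive on $\Pi\cup R\cup\{w_1,w_2\}$. So the same elements of this set are nonnegative on a cone and on its partner, and their terms cancel. Every ray is used once, except $-\lambda_\tau$, which is used twice and has $h=0$.

*Conclusion.* By Proposition 4.2, the optimal triples with $\theta>0$ have the same count as the non-lc pairs over $\mathcal S_{\le d}$. By Lemmas 4.1, 3.3 and 2.2, those with $\theta=0$ have count $\sum_\xi q^{n(\xi)}|\mathcal Z_\xi|$. Subtracting (5.1) from $\sum_\tau g(0)[h(0)]$ gives the proposition. ∎

Represent a pencil type by $X_{0,1}$. A pair of types $\pm\xi$ with $\mathcal Z_\xi\neq\emptyset$ then corresponds to a line $\ell=\lambda^\perp$.

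**Lemma 5.2.** *This line lies in $\Lambda_\tau$ for a triple with $a_3\le d$. For every line in such a set $\Lambda_\tau$,*
$$|\mathcal Z_\xi|=\frac{[e][z_+][z_-]}{q-1},$$
*where $e=1$ for rigid types and $e=2$ for pencil types.*

*Proof.* On a pencil, the weight zero sections are forms $\varphi(\zeta,\zeta')$, and Lemma 4.1 shows that the lc condition is independent of $(s,t)$. So $a_3\le d$ by Lemma 3.3.

On the toric representative, let $y_\pm$ count the points of $\Pi$ on the two halves of $\ell$. One of the two toric orbits is bad exactly when $f_0$ is supported on one half. So an lc pair requires $y_\pm>0$, which proves the first claim.

If $\ell$ contains no root, the lc pairs on this surface have count
$$\frac{[y_++y_-]-[y_+]-[y_-]}{(q-1)^2}=\frac{[y_+][y_-]}{q-1}.$$
If $\ell$ contains one root, say on the positive half, one of the two flags moves in an affine line. The count is then
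$$\frac{[y_++y_-]-[y_+]-q[y_-]}{q(q-1)^2}=\frac{[y_+-1][y_-]}{q-1}.$$
A line containing two roots has the form $m_i=0$, so it misses $\Pi$.

Finally, the sum of the reciprocal counts of the centralizers over the members of a pencil is $q+1$ times the term for $X_{0,1}$. ∎

## 6. The local structure of $\mathcal P$

Let $(X_0,D_0,\lambda)$ be an lc graded pair. Let $\mathbb G_m$ act on $\mathbb A^2$ with weights $(1,-1)$, and form
$$\mathcal X=(X_0\times\mathbb A^2)/\!\!/\mathbb G_m\longrightarrow\mathbb A^2/\!\!/\mathbb G_m=\mathbb A^1$$
using the anticanonical linearization. This is the algebraic form of Lerman's symplectic cut. The general fibre is $X_0$. The central fibre is the union of the Proj of the nonnegative and nonpositive weight parts of the anticanonical ring, glued along the Proj of the weight zero part.

The quotient map is a torsor in codimension one, so $-K_{\mathcal X}$ is relatively ample. The pair $(\mathcal X,\mathcal X_0+\frac3d\mathcal D)$ is crepant birational to the product of a toric pair and the curve $(\mathbb P^1,B)$ of Lemma 4.1. Hence it is lc.

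So the central fibre lies in $\mathcal P$. We call it the *cut*. It carries an action of $\mathbb G_m^2$, with one factor acting on each component. For toric $X_0$, its components correspond to the two halves of $\Delta$. For a pencil, it is $\{xy=0\}\subset\mathbb P(a^2,b^2,c,c')$.

**Proposition 6.1.** *Klt pairs are closed points of $\mathcal P$ with finite stabilizer. Let $p=(X,D)$ be any other closed point, with Luna chart $[V/G]$.*

1. *The surface $X$ is of type B, and $G^0=\mathbb G_m^2$ acts trivially on $C$. Its characters $\chi_\pm$ on the two normal directions form a basis.*
2. *We have $V=V_0\oplus V_1\oplus V_+\oplus V_-$. The weight is $0$ on $V_0$ and $\chi_++\chi_-$ on $V_1$. The weights on $V_\pm$ are negative multiples of $\chi_\pm$. The last three summands are nonzero.*
3. *After shrinking the chart, $\mathcal P^M=\{v_1\ne0\}$ and $\mathcal P^H=\{v_+\ne0,\ v_-\ne0\}$. Their intersection is the klt locus.*
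4. *The graded pairs in the fibre of $\phi$ through $p$ belong to a single pair of types $\pm\xi$, and $p$ is their cut. Moreover, $\dim V_1=e$ and $\{\dim V_\pm\}=\{n_\pm\}$.*

*Proof.* A klt pair has no nontrivial test configuration and lies in $\mathcal P^H$. So it is closed with finite stabilizer, and it is the only point in its fibre of $\phi$.

(1) The fibre through $p$ meets $\mathcal P^K$, so it contains a non-klt pair on a Manetti surface. An lc place degenerates this pair to one with an integral surface and a nontrivial $\mathbb G_m$-action. By Lemma 2.1, this is a graded pair. Its cut lies in the same fibre, so $G$ has rank at least $2$.

No torus in $G$ has a dense orbit on a component of $X$. Otherwise that component would be an lc Calabi–Yau pair with torus-invariant boundary. All its coefficients would be $1$, whereas $1\notin\frac3d\mathbb Z$.

Hence $X$ has two components, and a maximal torus has rank $2$. It is generated by two subtori, each trivial on one component, so it is trivial on $C$. The reductive group $G^0$ is therefore trivial on $C$. It acts faithfully on the tangent space at a general point of $C$, which proves (1).

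(2) The group $G^0$ acts on $H^0(C,\mathcal T^1)$ by $\chi_++\chi_-$. Let $v\in V$ be a nonzero vector whose weight $\chi$ is not a multiple of $\chi_+$ or of $\chi_-$. We claim that $v$ has nonzero image in $H^0(C,\mathcal T^1)$.

Otherwise, away from finitely many points, the first order deformation $v$ is a union of two flat pieces. The torus $(\ker\chi)^0$ acts nontrivially on both and trivially on their intersection. It can therefore act on the two pieces separately. The resulting action extends over the missing points, because it acts on the anticanonical ring. So $G^0$ fixes $v$, a contradiction.

This gives the decomposition of $V$ and an injection $V_1\hookrightarrow H^0(C,\mathcal T^1)$. If $V_+$ or $V_-$ had weights of both signs, there would be nearby closed points with one-dimensional stabilizer. This contradicts (1). Klt pairs are dense, so the weights positively span the character space. This proves (2).

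(3) The klt locus consists of the closed orbits with finite stabilizer, so it is $\{v_1,v_+,v_-\ne0\}$. The central fibre is the locus where $v_0=0$ and at least one of $v_1,v_+,v_-$ vanishes.

A nonzero vector of $V_1$ smooths the general point of $C$, so its surface is Manetti. By openness, the same holds at all points of the central fibre with $v_1\ne0$. These points are not in $\mathcal P^H$, since a Hacking stable pair on a klt surface is klt.

Points with infinite stabilizer are not in $\mathcal P^H$ either. So the central fibre of $\mathcal P^H$ is open in the separated irreducible stack $[(V_+\setminus0)\times(V_-\setminus0)/G]$. It is nonempty and proper, so it is the whole stack.

The loci $\{v_+\ne0,\ v_-\ne0\}$ and $\{v_1\ne0\}$ are GIT semistable loci, so their quotient stacks are universally closed over $V/\!\!/G$. Since $\mathcal P^H$ is proper, shrinking gives the asserted description of $\mathcal P^H$, and the inclusion $\{v_1\ne0\}\subset\mathcal P^M$. A general point of $\{v_1=0\}$ is Hacking stable and not klt. So the open set $\mathcal P^M$ misses $\{v_1=0\}$.

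(4) The graded pairs in the fibre are the points of the connected set $V_1\setminus0$, with the two generators of $\ker(\chi_++\chi_-)$. Their cuts have two-dimensional stabilizer, so they equal $p$. Computing $n(\pm\xi)$ in the chart gives $\dim V_\pm$.

For a rigid type, the chord $\Delta\cap\ell$ ends in the interiors of two edges. The two self-intersections of $C$ are then opposite, so $\mathcal T^1$ has degree $0$ and $\dim V_1=1$.

For a pencil type, $\mathcal T^1$ has degree $(a^2+b^2)/cc'=1$. The deformations $xy=s\zeta^{c'}+t\zeta'^{\,c}$, with the equation of $D$ fixed, give two independent sections. So $\dim V_1=2$. ∎

In particular, $\mathcal N$ is the smooth locus $\{v_1=0\}$ in $\mathcal P^H$. Let $\mathcal F_\ell\subset\mathcal P$ be the locus of closed points with line $\ell$. In a Luna chart it is $[V_0/G]$. All its points have the same surface $X^\circ$.

## 7. Proofs of the theorems

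### Proof of Theorem A

By Lemma 2.2, $CH^*(\mathcal S_\tau)=(\operatorname{Sym}M_{\mathbb Q})^W$. The boundary divisors through $X_\tau$ restrict to the $w_i$ with $a_i>1$. The class $\kappa_j$ restricts to a nonzero multiple of $\int_\Delta m^j\,dm$. These classes generate the ring:

- For $(1,1,1)$, use $\kappa_2$ and $\kappa_3$.
- For $(1,1,2)$, use $w_3$ and the definite quadratic form $\kappa_2$.
- For all other triples, use $w_2$ and $w_3$.

By Lemma 3.3, excision and the projection formula, $CH^*(\mathcal S_{\le d})$ is generated by $\kappa_2,\kappa_3$ and the $\delta_\tau$. The class $\eta$ has nonzero degree on the fibres of $\mathcal L$. Since $\mathcal P^H\setminus\mathcal N$ is open in $\mathcal L|_{\mathcal S_{\le d}}$, its Chow ring is generated by these classes and $\eta$.

Now consider the locus $\{v_1=0\}$ of reducible surfaces in $\mathcal P$. The universal surface over it is locally trivial along $C$, so the labelled cover and its classes extend to it. By Proposition 6.1, this cover is the stack of filtrations over its locus of closed points, for the cocharacter $(-1,-1)$. By Lemma 2.2 and excision, it suffices to show that $\eta,\kappa^\pm,\psi_x$ generate the Chow ring of each component of the labelled cover of $\mathcal F_\ell$.

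The labelled points of $X^\circ$ are the non-lattice endpoints of the chord $\Delta\cap\ell$. There is at least one, since $\ell$ contains at most one root and no lattice vertex.

Let $G'$ be the group of automorphisms of $X^\circ$ that commute with $\mathbb G_m^2$ and preserve the labels. By the argument in §3, the kernel of its action on $C$ is $\mathbb G_m^2$. So $G'$ is generated by $\mathbb G_m^2$, $T$ and any root group on $\ell$. It is connected and solvable of rank $3$.

Each component of the cover is the quotient by $G'$ of an open subset of the projective space of weight zero sections. Its Chow ring is therefore generated by $\eta$ and the characters of $G'$. The class $\psi_x$ is a nonzero character, trivial on $\mathbb G_m^2$. The classes $\kappa^\pm$ are given by the barycentres of the halves of $\Delta$, so they restrict to nonzero multiples of $\chi_\pm$. These three classes span the characters, which proves the first statement.

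In particular, $CH^*(\mathcal P^H)$ is finite-dimensional. For a smooth proper Deligne–Mumford stack over $\mathbb C$ with countable Chow ring, the cycle class map is an isomorphism ([CLP, Lemma 7.1], after Kimura and Totaro). ∎

### Proof of Theorem B

By Theorem A, we must compute $|\mathcal P^H|$. The stacks $\mathcal P^H$ and $\mathcal P^M$ have the same klt locus. Let $H_\ell$ and $M_\ell$ be the counts of their parts lying over $\phi(\mathcal F_\ell)$. Let $\Omega_\ell$ be the sum of $q^{n(\xi)}|\mathcal Z_\xi|$ over the types with line $\ell$. Proposition 5.1 gives
$$|\mathcal P^H|=\sum_{a_3\le d}I_\tau+\sum_\ell(H_\ell-M_\ell+\Omega_\ell).$$
It remains to show that each term of the last sum equals $J_\ell$. If $\mathcal Z_\xi$ is empty, both vanish by Lemma 5.2. Put $Z=[z_+][z_-]$.

Each sum of one or two of $V_1,V_+,V_-$ is the positive part of a cocharacter of $G^0$ whose fixed space is $V_0$. So Lemma 2.2 counts the corresponding loci, once the two components have been ordered. No ordering is needed for $V_1$ or $V_+\oplus V_-$, whose cocharacters can be chosen symmetric.

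*The case $\xi\ne-\xi$.* The type orders the components. Put $F=|\mathcal F_\ell|$. Proposition 6.1 gives $|\mathcal Z_{\pm\xi}|=(q^e-1)F$, so $F=Z/(q-1)^2$ by Lemma 5.2. Also,
$$\begin{aligned}H_\ell&=(q^{n_+}-1)(q^{n_-}-1)F,\\ M_\ell&=(q^e-1)(q^{n_+}+q^{n_-}-1)F,\\ \Omega_\ell&=(q^e-1)(q^{n_+}+q^{n_-})F.\end{aligned}$$
Thus $H_\ell-M_\ell+\Omega_\ell=Z\big([n_+][n_-]+\frac{[e]}{q-1}\big)=J_\ell$.

*The case $\xi=-\xi$.* Here $\tau=(1,1,2)$, $e=2$ and $n_+=n_-=n$. Let $\widetilde F$ be the count of the double cover of $\mathcal F_\ell$ that orders the components. As above, $\widetilde F=Z/(q-1)^2$.

The surface is $\{xy=0\}\subset\mathbb P(1,1,2,1)$. The normalizer of $\mathbb G_m^2$ in its automorphism group is
$$(\mathbb G_m^2\rtimes S_2)\times\{\zeta\mapsto s\zeta+t\zeta'^2\},$$
and the first factor acts trivially on the forms $\varphi(\zeta,\zeta')$. Since $|B(\mathbb G_m^2\rtimes S_2)|=q^2/|GL_2|$, we get $F=\frac q{q+1}\widetilde F$. Now
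$$\begin{aligned}H_\ell&=(q^{2n}-1)F-(q^n-1)\widetilde F=Z\,\frac{[n][n+1]}{[2]},\\ M_\ell&=(q^2-1)\big(F+(q^n-1)\widetilde F\big),\\ \Omega_\ell&=(q^2-1)q^n\widetilde F.\end{aligned}$$
So $\Omega_\ell-M_\ell=Z/(q-1)$, and the total is again $J_\ell$. ∎

### Proof of Theorem C

Since $\mathcal N$ is smooth, $\widehat{\mathcal P}$ is a smooth proper Deligne–Mumford stack. All our stacks agree over the klt locus, so we work in a chart from Proposition 6.1.

We first find the central fibre of $\mathcal P^K$. It is nonempty, universally closed, and open in $\{v_1\ne0\}$. Consider the Futaki invariant of the graded pairs in $V_0\times(V_1\setminus0)$, with coefficient $\frac3d-\epsilon$. It is constant near the centre of the chart, and changes sign when the action is inverted.

(a) Suppose it is nonzero. Then $G$ does not exchange the components. After relabelling, the points with $v_+=0$ are K-unstable. By universal closedness, the central fibre of $\mathcal P^K$ is all of $\{v_1\ne0,\ v_+\ne0,\ v_-=0\}$.

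(b) Suppose it is zero. A special degeneration with zero Futaki invariant preserves K-semistability [LWX]. So some point of $V_1\setminus0$ is K-semistable. By universal closedness, all are. By openness, the central fibres of $\mathcal P^K$ and $\mathcal P^M$ agree.

The stack $\widehat{\mathcal P}$ is locally the quotient of
$$V_0\times(V_1\setminus0)\times(V_+\setminus0)\times(V_-\setminus0)\times\mathbb A^1_s$$
by $G\times\mathbb G_m$, where the last factor has weight $2$ on $V_1$ and $-1$ on $s$. It maps to $\mathcal P^H$ by $(v_0,s^2v_1,v_+,v_-)$.

For $j\in\{0,1,2\}$, apply the element of $G^0$ with $(\chi_+,\chi_-)=(s^{-j},s^{j-2})$. The result is
$$(v_0,\ v_1,\ s^j*v_+,\ s^{2-j}*v_-),$$
where $*$ denotes an action with positive weights. This is regular at $s=0$. Take $j=0$ in case (a) and $j=1$ in case (b). In each case the cocharacter is central in $G$, so the formula defines a morphism of quotient stacks. After shrinking, it lands in $\mathcal P^K$.

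These morphisms glue. Over the strict henselization of a generic point of $s=0$, extensions of the generic map differ by cocharacters of $G^0$. Only the three above land in $\{v_1\ne0\}$. In case (a), ours is the only K-semistable one. In case (b), it is the only one whose special point has infinite stabilizer. So the identifications on overlaps extend in codimension one. They then extend everywhere, since $\widehat{\mathcal P}$ is normal and $\mathcal P$ has affine diagonal.

Finally, the central fibre of the coarse space $\widehat P$ is a finite quotient of the product of weighted projective spaces $\mathbb P(V_1)\times\mathbb P(V_+)\times\mathbb P(V_-)$. Up to finite ambiguity, the map to $P^H$ records the last two factors, and the map to $P^K$ records the first. So $\widehat P\to P^H\times_PP^K$ is finite, and it is birational onto the main component. Since $\widehat P$ is normal, it is the normalization. ∎

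## 8. Examples

For $d=4$,
$$I_{(1,1,1)}=\frac{1+q^3-q^4-2q^5+q^9}{(q-1)^2[2]},\qquad I_{(1,1,2)}=\frac{q-q^4-q^5+q^8}{(q-1)^2[2]}.$$
The only line is $\mathbb Rw_3$ for $(1,1,2)$, with $z_\pm=1$ and $n_\pm=3$. The total is
$$1+2q+4q^2+5q^3+4q^4+2q^5+q^6,$$
in agreement with [AL, Theorem 1.2].

For $d=5$, the functions $(q-1)^2I_\tau$ for $\tau=(1,1,1)$, $(1,1,2)$ and $(1,2,5)$ are
$$\frac{1+q^3-q^7-2q^8-q^9+q^{12}+q^{15}}{[2]},\qquad \frac{(q+q^{12})[3]}{[2]}-q^5-q^7-q^{11},\qquad q-q^4-q^{10}+q^{13}.$$
There are two lines, both of the form $\mathbb Rw_3$ with $z_\pm=1$. For $(1,1,2)$ we have $n_\pm=6$, and for $(1,2,5)$ we have $\{n_\pm\}=\{3,9\}$. This gives the second row of the table in §1.

The rows for $d=7$ and $d=8$ were evaluated by hand in the same way. In all four cases the full sum is a palindromic polynomial, as Poincaré duality requires. The derivation does not use this symmetry, so it is an independent check.
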